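# Polar spaces from transversal planes alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cuypers characterized the geometry of hyperbolic lines of a polar space by five axioms, together with connectedness and co-connectedness. We show that two of the axioms, and co-connectedness, are redundant once lines have at least five points. The bound five is sharp. This follows from a structure theorem which also contains Cuypers' Main Theorem in full. No finiteness, embedding or group action is assumed.

## 1. Known and new results

Let $\Pi=(P,L)$ be a partial linear space. Write $x\sim y$, and call $x,y$ *neighbours*, if they are distinct and collinear. Their line is $xy$. Write $x\perp y$ otherwise, so that $x\perp x$. The space is *connected* or *co-connected* if the graph $(P,\sim)$ or $(P,\perp)$, respectively, is connected.

A *vee* is a triple $(x,y,z)$ with $x\sim y\sim z$, $x\perp z$ and $x\ne z$. A *plane* is a subspace generated by a vee. The *transversals* of a plane $\pi$ are the sets $a^\perp\cap\pi$ with $a\in\pi$. Consider these conditions.

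- **(a)** Every line has at least four points.
- **(b)** $x^\perp\subseteq y^\perp$ implies $x=y$.
- **(c)** In every plane, each point is perpendicular to exactly one point of each line.
- **(d)** For every point $p$ and plane $\pi$, the set $p^\perp\cap\pi$ is empty, a point, a line, a transversal, or $\pi$.
- **(e)** $h^{\perp\perp}=h$ for every line $h$.

The last alternative in (d) is omitted in [C, 1.1], but is intended; see [C, 3.1].

### Previous results

The Main Theorem of Cuypers [C] says that if $\Pi$ is connected and co-connected and satisfies (a)–(d), then $\perp$ is the collinearity relation of a non-degenerate polar space of rank at least 2. If (e) also holds, then $L$ is its set of hyperbolic lines.

Other results in this direction restrict the subspaces generated by two intersecting lines (Hall [H], Cuypers [C1], Cuypers–Shult [CS], and [C, 1.2]), or start from a group generated by transvections (Timmesfeld [T], Cuypers [C2]). The later work I know applies such results to Lie algebras and does not weaken the axioms. To my knowledge [C] is the strongest general result, although I could not search the literature.

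### New results

**Theorem A.** *Let $\Pi$ be a connected partial linear space with more than one line, all of whose lines have at least five points. If (c) and (e) hold, then $\Pi$ is the geometry of points and hyperbolic lines of a non-degenerate polar space of rank at least 2.*

Thus (b), (d) and co-connectedness can all be deleted. Likewise, planarity and the condition on linear planes in [C, 1.2] are unnecessary for such lines. Theorem A is false with "four" in place of "five" (§7).

We can also drop (e). A *module* is a set $M\subseteq P$ such that each point outside $M$ is a neighbour of all or none of the points of $M$ (Gallai [G]). Write $x\equiv y$ if $x,y$ lie in a common module other than $P$.

Suppose $\Pi$ is connected and co-connected, and $|P|>1$. A union of modules with a common point is a module. Two intersecting proper modules $M,N$ cannot cover $P$, since then all pairs in $N\times(P\setminus N)$ would have the same relation. So $\equiv$ is an equivalence relation, its classes $\bar x$ are modules, and there is more than one class if $P$ is finite. Put $\bar x\perp\bar y$ if $x\equiv y$ or $x\perp y$.

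Our hypothesis **(H)** is that (c) holds, together with one of the following.

- **(H5)** All lines have at least five points.
- **(H4)** All lines have at least four points, and a point perpendicular to two points of a transversal is perpendicular to the whole transversal.

**Theorem B.** *Let $\Pi$ be connected and co-connected, satisfy (H), and have more than one $\equiv$-class.*

1. *The relation $\perp$ on $P/{\equiv}$ is the collinearity relation of a non-degenerate polar space of rank at least 2, whose lines have at least three points.*
2. *The relation $\equiv$ is equality if and only if (b) and (d) hold.*

Cuypers' hypotheses imply (H4) and that $\equiv$ is equality (§6), so his Main Theorem is a special case. Without any connectivity or reducedness assumption we obtain the following.

**Corollary C.** *Assume only (H). The smallest module containing a given induced four-vertex path of $(P,\sim)$ is a subspace to which Theorem B applies.*

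The proofs are self-contained. Lemma 1, Lemma 5, the diameter argument in Lemma 9 and the exchange argument in §6 adapt [C, 3.2–3.8 and 4.3]. The "moves" below imitate the transvections of [T]. The main new steps are Propositions 6 and 10.

## 2. Moves

Assume (H) throughout §§2–6.

**Lemma 1.**

1. *On a plane, $\perp$ is an equivalence relation. Each line of the plane meets each transversal exactly once.*
2. *Every $p^\perp$ is a subspace.*
3. *Let $X$ be a connected subspace, and let each of $p_1,\dots,p_n$ have a neighbour in $X$. If all lines have more than $n$ points, then the $p_i$ have a common neighbour in $X$.*

*Proof.* (1) If $a\perp b\perp c$ and $a\sim c$ in a plane, then $b$ is perpendicular to two points of $ac$, contrary to (c).

(2) If $p$ is perpendicular to two points $a,b$ of a line and is a neighbour of a third point $c$, then the plane of the vee $(p,c,a)$ violates (c).

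(3) Use induction on $n$. Choose $a_0\sim\dots\sim a_d\sim a_{d+1}=p_n$ with $a_0,\dots,a_d\in X$, where $a_0$ is a common neighbour of $p_1,\dots,p_{n-1}$ and $d$ is minimal. If $d\geq1$, each of $p_1,\dots,p_{n-1},a_2$ is perpendicular to at most one point of $a_0a_1$. Some point of this line is therefore a neighbour of all of them, contrary to minimality. ∎

We use (2) constantly, often in this form: if $a\sim b$, $p\perp a$ and $p\sim b$, then $p$ is a neighbour of every point of $ab\setminus\{a\}$.

Let $w\sim a$ and $a'\in wa\setminus\{w\}$. Define the **move**
$$[w;a\to a']:a^\perp\longrightarrow a'^\perp$$
as follows. It fixes $p$ if $p\perp w$. Otherwise it sends $p$ to the unique point of $wp$ perpendicular to $a'$. This point exists by (c), is $a'$ when $p=a$, and is never $w$. The inverse move is $[w;a'\to a]$.

**Lemma 2.** *Moves preserve $\perp$ and $\sim$.*

*Proof.* Since inverses of moves are moves, it suffices to treat $\perp$. Let $p\perp q$ be distinct points of $a^\perp$, with images $p',q'$. If $p$ or $q$ is in $w^\perp$, use Lemma 1(2). Otherwise $(p,w,q)$ is a vee, with plane $\pi$.

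Suppose $p'\sim q'$. The line $p'q'$ contains a point $w_1\perp w$. Since $w_1\perp a'$, we have $w_1\perp a$. Hence the line $w_1p$ lies in $a^\perp$. Choose a third point $c$ on it, and let $t$ be the point of $cw$ in the transversal of $p,q$. Then $t\ne c,w$, so $t\sim a$.

Put $b=[t;c\to w](a)$. Then $b\sim t$ and $b\perp w$. Also $b\perp p,q$, because $b\in ta$. Thus $b\perp\pi$, contradicting $t\in\pi$. ∎

**Lemma 3.** *Let $(x,y,z)$ be a vee with plane $\pi$.*

1. *There is a graph isomorphism $x^\perp\to z^\perp$ which sends $z$ to $x$ and fixes $\pi^\perp$ pointwise.*
2. *Suppose $v\perp x,y$ and $v\sim z$. Choose $b\in xy\setminus\{x,y\}$, and let $w$ be the point of $bz$ perpendicular to $y$. Then $w\sim v$, and $wv$ contains a point $v'$ with $v'\perp y,z$ and $v'\sim x$.*

*Proof.* (1) Choose $x'\in xy\setminus\{x,y\}$, and let $z'\in yz$ be perpendicular to $x'$. Apply successively $[y;x\to x']$, $[x;x'\to y]$ and $[z';y\to z]$. The point $z$ goes to $z'$, then to a point of $xz'$, and then to $x$.

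(2) We have $w\ne b,z$ and $v\perp b$, so $v\sim w$. The point $v'=[w;b\to z](v)$ is perpendicular to $y,z$ but not to $w\in\pi$. Hence $v'\sim x$. ∎

Fix a point $w$. If $p\perp p'$ are neighbours of $w$, perpendicularity defines a bijection $wp\to wp'$ fixing $w$. For a walk $p_0\perp\dots\perp p_n$ of neighbours of $w$, let
$$\mu(p_0,\dots,p_n):wp_0\to wp_n$$
be the composite of these bijections. Lemma 2 gives
$$\mu(p_0,p_1,p_2)=\mu(p_0,p_2)\quad\text{if }p_0\perp p_2.\tag{1}$$

**Lemma 4.** *Let $a,b,u,v$ be neighbours of $w$. Suppose that $a\sim b$, that $ab$ meets $w^\perp$, and that $u,v\in\{a,b\}^\perp$. Then $\mu(a,u,b)=\mu(a,v,b)$ in each of these cases:*

1. *$u\perp v$;*
2. *there is $r\in\{a,b,w\}^\perp$ with $r\sim u$ such that $v\in ru$ or $v\perp r$.*

*Proof.* Case 1 follows by using (1) twice.

For case 2, fix $a'\in wa\setminus\{w\}$. Put $\phi=[w;a\to a']$, $b'=\mu(a,u,b)(a')$, and
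$$E=\{p\in\{a,b\}^\perp:\phi(p)\perp b'\}.$$
We must show $v\in E$.

Let $x$ be the point of $ab$ in $w^\perp$. We have $x\neq w$ because $u\perp x$. In the plane $\langle x,a,w\rangle$, let $e$ be the point of $xb'$ perpendicular to $a'$. Then $e\ne x$. For $p\in\{a,b\}^\perp$ we have $\phi(p)\perp x$, so
$$\phi(p)\perp b'\iff\phi(p)\perp e\iff p\perp\phi^{-1}(e).$$
Thus $E$ is a subspace. It contains $u$ and $\{a,b,w\}^\perp$, hence the line $ru$.

There remains the case $v\perp r$ and $v\sim u$. In the plane of the vee $(r,u,v)$, a third point $v_1$ of $uv$ is perpendicular to some $u_1\in ru\setminus\{r\}$. Here $u_1\in E$ and $u_1\sim w$. If $v_1\perp w$, then $v_1\in E$. Otherwise $v_1\in E$ by case 1. So $v\in uv_1\subseteq E$. ∎

## 3. Extending paths

A **triangle** $(q,u,u';z,\tilde z,r)$ consists of three pairwise collinear *vertices* $q,u,u'$, not on one line, and three pairwise perpendicular *feet*
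$$z\in qu,\qquad \tilde z\in qu',\qquad r\in uu',$$
different from the vertices. Any vertex and any two feet generate the same plane. The feet lie in one transversal of this plane, and every vertex is a neighbour of every foot.

**Lemma 5.** *Let $(q,u,u';z,\tilde z,r)$ be a triangle, and suppose $y\perp u,u'$ and $y\sim z$. Put*
$$s=[z;u\to q](y),\qquad y'=[\tilde z;q\to u'](s).$$
*Then $(s,y,y';z,\tilde z,x)$ is a triangle for some $x$, and $yy'\perp uu'$. Moreover, $r$ is perpendicular to the plane of the new triangle, and $x$ to the plane of the old one.*

*Proof.* Lemma 1(2) gives $y\sim q,\tilde z$ and $s\sim\tilde z,u'$. So $s\ne y,y'$. The plane $\langle z,y,\tilde z\rangle$ contains $s,y'$ and lies in $r^\perp$. Hence $y'$ is perpendicular to $ru'=uu'$.

Suppose $y\perp y'$. Then $s_2=[\tilde z;u'\to q](y)$ is perpendicular to $q$ and $s$. The move $[y;s\to z]$ sends $s_2$ to $\tilde z$. It therefore sends $q$ to a point $q^*\in yq$ perpendicular to $z,\tilde z$. Now $[q;q^*\to y]$ sends $z,\tilde z$ to $u,u'$, contradicting Lemma 2.

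So $y\sim y'$. Take for $x$ the point of $yy'$ perpendicular to $z$. It is perpendicular to $r,u,z$, and thus to the old plane. ∎

From now on, a **path** $r\sim u\sim z\sim y$ means an induced one: $r\perp z,y$ and $u\perp y$.

Given a path, choose $q\in uz\setminus\{u,z\}$, and let $j$ be the point of $ru$ perpendicular to $q$. Every
$$u'\in ru\setminus\{r,u,j\}$$
determines a triangle $(q,u,u';z,\tilde z,r)$ in $\langle r,u,z\rangle$. Lemma 5 then gives $s,y',x$, with
$$x\in\langle r,u,z,y\rangle,\qquad x\sim y,\qquad x\perp r,u,z.\tag{2}$$

**Proposition 6.** *For every path and every choice of $q$, one can choose $u'$ so that*
$$\{r,x,y\}^\perp=\{r,y,z\}^\perp\subseteq\tilde z^\perp.$$

*Proof.* The plane $\pi=\langle x,y,z\rangle=\langle z,y,\tilde z\rangle$ lies in $r^\perp$. By Lemma 3(2), the inclusions
$$\{r,x,y\}^\perp\subseteq z^\perp\qquad\text{and}\qquad\{r,y,z\}^\perp\subseteq x^\perp$$
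are equivalent. Either one proves the assertion. Under (H4), the second holds because $\{r,z\}^\perp\subseteq\tilde z^\perp$.

Assume (H5). Call $u'$ *bad* if some $v\in\{r,x,y\}^\perp$ satisfies $v\sim z$. There are at least two choices for $u'$. We show that at most one is bad.

The point $s$ does not depend on $u'$, and it is a neighbour of $u$ and $j$. All maps $\mu$ below are taken at $s$. Put $\hat u=[s;y\to z](j)$. Then $\hat u\perp z$. Also $\hat u\perp q$, because $s,j\perp q$. So $\hat u\perp u$. The point
$$\hat y=\mu(y,u,\hat u,z)(z)\in sz\setminus\{s\}$$
does not depend on $u'$.

**Claim.** *If $u'$ is bad, then $y'\perp\hat y$.*

*Step 1: an auxiliary point.* Let $v$ witness that $u'$ is bad. Then $v\perp yy'$ and $v\sim s,\tilde z$. Apply (2) to the path $v\sim\tilde z\sim y'\sim x$, which lies in $r^\perp$. This gives
$$a_0\sim x,\qquad a_0\perp r,v,\tilde z,y',$$
and so $a_0\perp s$. Put $a=[x;y'\to y](a_0)$. Then
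$$a\in xa_0,\qquad a\sim x,\qquad a\perp r,v,\tilde z,y.$$
Since $a\notin\pi^\perp$, we have $a\sim z$, and so $a\sim s$. Let $a'=[s;y\to z](a)$. Then $a'\ne a$, so $a'\sim\tilde z$.

*Step 2: $a'\perp y'$.* Consider the graph automorphism
$$\delta=[u;j\to r]\circ[u';r\to j]$$
of $r^\perp$. It fixes $r$ and every point of $(ru)^\perp$, including $y$ and $y'$. It sends $\tilde z$, via $q$, to $z$.

We have $\delta p\perp p$ for every $p\in r^\perp$. Indeed, if $p$ is not one of the fixed points just listed, then $p$ and $\delta p$ both lie in the transversal through $r$ of the plane $\langle r,u,p\rangle$. It follows that, within $r^\perp$,
$$p\sim p'\ \text{ and }\ \delta p\perp p'\quad\Longrightarrow\quad\delta p'\perp p.\tag{3}$$
To see this, take a third point $b$ of $pp'$. Then $b\perp\delta p,\delta b$. So $\delta^{-1}b$ is perpendicular to $p$ and $b$, hence to $p'$. Thus $\delta p'$ is perpendicular to $b$ and $p'$, hence to $p$.

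Now $\delta a\perp y,z$, so $\delta a\perp s$. Hence $\delta^{-1}s$ is perpendicular to $a$ and $s$, and therefore to $a'$. This gives $\delta a'\perp s$. Also $\delta\tilde z=z\perp a'$, so (3) gives $\delta a'\perp\tilde z$. Since $y'\in s\tilde z$, we get $\delta a'\perp y'$, and so $a'\perp y'$.

*Step 3: removing the dependence on $u'$.* By Step 2, $\mu(y,a,\tilde z,z)$ sends $z$, via $a'$ and $y'$, to the point of $sz$ perpendicular to $y'$. We have
$$
\begin{aligned}
\mu(y,a,\tilde z,z)&=\mu(y,v,a,\tilde z,z)=\mu(y,v,x,\tilde z,z)\\
&=\mu(y,v,x,z)=\mu(y,u,x,z)=\mu(y,u,\hat u,z).
\end{aligned}
$$
The first and third equalities are (1). The others follow from Lemma 4:

- For the second, the line $v\tilde z$ meets $s^\perp$ in $[\tilde z;y'\to s](v)$. Use the point $a_0$ and $a\in a_0x$.
- For the fourth, the line $yx$ meets $s^\perp$ inside $\pi$. Use the point $r$, with $r\sim u$ and $r\perp v$.
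- For the fifth, the line $uz$ meets $s^\perp$ in $q$. The points $x,\hat u$ lie in the plane of the vee $(x,s,j)$. So either $x\perp\hat u$, or the line $x\hat u\subseteq(uz)^\perp$ contains a point perpendicular to $s$.

This proves the Claim.

Suppose $u'_1\ne u'_2$ are both bad, with associated points $\tilde z_i,y'_i$. By the Claim, $[s;z\to\hat y]$ sends $\tilde z_i$ to $y'_i$. Hence $y'_1\perp y'_2$. But Lemma 5, applied to the triangle $(q,u'_1,u'_2;\tilde z_1,\tilde z_2,r)$ and the point $y'_1$, gives $y'_1\sim y'_2$. This is a contradiction. ∎

**Corollary 7.** *Let $(z,y,\tilde z)$ be a vee with plane $\pi$, and let $t\perp z,\tilde z$. If $t$ has a neighbour $c\in\pi^\perp$, then $t$ is perpendicular to the whole transversal of $\pi$ through $z$.*

*Proof.* If $t\perp y$, then $t\perp\pi$. Otherwise $z\sim y\sim t\sim c$ is a path. Proposition 6 gives $o\perp z,y$ with $\{z,o,c\}^\perp=\{z,c,t\}^\perp$. The right side contains $\tilde z$, so $o\perp\pi$. The transversal therefore lies in the left side, and hence in $t^\perp$. ∎

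## 4. Connectivity

In §§4–5 assume the hypotheses of Theorem B. We use two immediate properties of modules.

- If $p\perp a$, $p\sim b$ and $p\not\equiv a$, then $a\not\equiv b$.
- The four points of a path are either all equivalent or pairwise inequivalent.

Put $\Sigma_x=x^\perp\setminus\bar x$. Components always refer to $\sim$.

**Lemma 8.** *The set $\Sigma_x$ is a non-empty connected subspace. Every $t\not\equiv x$ has a neighbour in $\Sigma_x\setminus\bar t$.*

*Proof.* By co-connectedness, $\Sigma_x\ne\emptyset$. It is a union of components of $x^\perp$, hence a subspace. Let $C$ be one of its components.

(i) *If $y\sim x$ and $y\perp C$, then $y\equiv x$.*

Let $D$ be the component of $x$ in $C^\perp$. Moves along lines of $D$ fix $C$ pointwise, so $C$ is a component of $d^\perp$ for every $d\in D$. If $p\notin D$ is perpendicular to some $d\in D$, then $p\in C$ or $p\in C^\perp\setminus D$. In both cases $p\perp D$. So $D$ is a module. It is proper, since the points of $C$ have neighbours in $P$. Hence $y\in D\subseteq\bar x$.

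(ii) *For every $u\in C$ there is $y\notin\bar x$ with $y\sim x$ and $y\perp u$.*

This holds for some $u\in C$. Otherwise $\bar x\cup C$ would be a module, and it would be proper because $x$ has a neighbour outside $\bar x$. Now suppose $y$ works for $u$, and let $u\sim u'\in C$. Take a third point $w$ of $uu'$. The point $[w;u\to u'](y)$ is a neighbour of $x$ perpendicular to $u'$. It equals $y$ or is a neighbour of $w$, so it is not in $\bar x$. This proves (ii).

Suppose $C'$ is a second component. Take $u\in C$ and $y$ as in (ii). By (i), $y$ has a neighbour $z\in C'$. The isomorphism of Lemma 3(1) for $(x,y,z)$ fixes $u$ and sends $z$ to $x$. So $x$ and $u$ lie in different components of $z^\perp$. By (ii), $x$ has a neighbour $y_2\in z^\perp\setminus\bar x$. Since $C$ is a connected subset of $z^\perp$ containing $u$, we get $y_2\perp C$, contrary to (i). Thus $\Sigma_x$ is connected.

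The last assertion follows from (i) if $t\sim x$. If $t\perp x$, apply (ii) to the point $x\in\Sigma_t$. ∎

**Lemma 9.** *Let $x\sim y$ and $x\not\equiv y$. Then $\{x,y\}^\perp$ is a non-empty connected subspace of $\Sigma_x$, and every point of $\Sigma_x$ has a neighbour in it.*

*Proof.* If $a\perp b\perp c\perp d$ were a geodesic in $(P,\perp)$, then $c\sim a\sim d\sim b$ would be a path, and (2) would give a point perpendicular to $a,d$. So $(P,\perp)$ has diameter at most 2, and $\{x,y\}^\perp\ne\emptyset$. This set misses $\bar x$, since $y$ is a neighbour of all of $\bar x$.

It now suffices to show that any $u\in\{x,y\}^\perp$ and $z\in\Sigma_x\cap u^\perp$ have a common neighbour in $\{x,y\}^\perp$. By Lemmas 8 and 1(3), they have a common neighbour $v\in\Sigma_x$. If $v\perp y$, we are done. Otherwise apply Proposition 6 to the path $x\sim y\sim v\sim u$. It gives $o\in\{x,y\}^\perp$ with $o\sim u$ and $\{x,o,u\}^\perp\subseteq v^\perp$. Since $z\perp x,u$ and $z\sim v$, we have $z\sim o$. ∎

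## 5. The feet of a triangle

**Proposition 10.** *If two feet of a triangle are inequivalent, then all three are pairwise inequivalent, and a class perpendicular to two of their classes is perpendicular to the third.*

*Proof.* Let the triangle be $(q,u,u';z,\tilde z,r)$, with plane $\sigma$, and say $r\not\equiv z$. Then $u\not\equiv z$. By Lemma 9, $r$ has a neighbour $v\in\{z,u\}^\perp$. Since $v\notin\sigma^\perp$, we have a path $z\sim u\sim\tilde z\sim v$. So $z\not\equiv\tilde z$, and by symmetry $r\not\equiv\tilde z$. Applying (2) to this path also gives a point $x\in\sigma^\perp$, which we fix.

By symmetry, it remains to show that
$$B=\{t: t\perp z,\tilde z,\quad t\sim r,\quad t\not\equiv r\}$$
is empty. Under (H4) this is immediate. Assume (H5) and $B\neq\emptyset$.

Every $t\in B$ satisfies $t\sim u$, since $t\notin\sigma^\perp$. It is inequivalent to $z$ and $\tilde z$, and therefore to $u$. By Corollary 7,
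$$t\perp\sigma^\perp\qquad\text{for all }t\in B.\tag{4}$$

*Step 1: for some $t\in B$, the point $r$ has a neighbour in $\{t,u\}^\perp$.*

Take any $t\in B$. By Lemmas 8 and 1(3), $t$ and $z$ have a common neighbour $c\in\Sigma_r$. Apply Proposition 6 to the path $z\sim c\sim t\sim r$. It gives $t_2\sim r$ with $t_2\perp z,c,t$ and $\{z,r,t\}^\perp\subseteq t_2^\perp$. In particular $t_2\perp\tilde z$. The path $c\sim t\sim r\sim t_2$ shows $t_2\not\equiv t,r$. So $t_2\in B\cap\Sigma_t$.

By Lemma 9, $t_2$ has a neighbour in $\{t,u\}^\perp$. Apply Lemma 3(2) to this neighbour and the vee $(t,u,t_2)$. We obtain $b\in tu\setminus\{t,u\}$, a point $w\in bt_2\cap u^\perp$, and a line through $w$ containing distinct points of $\{t,u\}^\perp$ and $\{t_2,u\}^\perp$.

If $r$ had no neighbour in either set, then $r\perp w$. Also $z\sim b$ and $z\perp t_2$, so $z\sim w$. Applying (2) to the path $r\sim u\sim z\sim w$ gives a neighbour of $w$ in $\sigma^\perp$. This contradicts (4), because $w\in\langle t,u,t_2\rangle$. So $t$ or $t_2$ is as required.

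*Step 2: moving around the triangle.*

Fix $t$ as in Step 1, and put $X=\{t,u\}^\perp$. By (4), $x\in X$. By Lemma 9, $X$ is connected and each of $z,\tilde z,x$ has a neighbour in $X$. So does $r$. By Lemma 1(3), choose
$$y\in X,\qquad y\sim r,z,\tilde z,x.$$
Define
$$y_1=[r;u\to u'](y),\qquad y_2=[\tilde z;u'\to q](y_1),\qquad y_3=[z;q\to u](y_2).$$
Since $y\sim u'$, we have $y_1\ne y$. Put $t_1=[r;y\to y_1](t)$. Since $t\sim y_1$, we have $t_1\in rt\setminus\{r,t\}$.

The point $y_1$ is a neighbour of $r,z,\tilde z,x$. The plane $\rho=\langle z,y_1,\tilde z\rangle$ contains $y_2,y_3$ and lies in $t_1^\perp$. Let $T$ be its transversal through $z,\tilde z$. The last two moves fix $r$ and $x$. Hence
$$y_3\perp u,\qquad y_3\sim r,x,t,\tag{5}$$
where $y_3\sim t$ follows from $y_3\perp t_1$ and $y_3\sim r$.

*Step 3: if $y',r',y_1$ are three distinct points of a line, with $y'\in X$, $r'\perp z,\tilde z$ and $r'\sim t_1$, then $y'\perp y_3$.*

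By Corollary 7, $r'\perp T$. The move $[y_1;r'\to y']$ sends $T$ to a set $T'\subseteq\rho\setminus\{y_1\}$ of pairwise perpendicular points which meets every line of $\rho$ through $y_1$. So $T'$ is a full transversal of $\rho$, and $y'\perp T'$.

Suppose $y'\sim y_3$. Then $y_3\notin T'$. Let $a,b$ be the points of $T'$ on $y_3z$ and $y_3\tilde z$, respectively. The move $[y_3;a\to z]$ sends $b$ to $\tilde z$. It therefore sends $y'$ to a point $x^*\in y_3y'$ perpendicular to $z,\tilde z$.

Since $y_3,y'\perp u$, we have $x^*\in\sigma^\perp$. So $x^*\perp t$ by (4). Moreover $x^*\ne y'$, because $z\perp r'$ and $z\sim y_1$ give $z\sim y'$. As $t\perp y'$, we get $t\perp y_3$, contrary to (5).

*Step 4: the contradiction.*

Step 3 with $(y',r')=(y,r)$ gives $y\perp y_3$.

Now apply Proposition 6 to the path $x\sim y\sim r\sim t$, with $y_1$ in the role of $q$. It gives a triangle $(y_1,y,y';r,r',x)$ with $\{x,r,t\}^\perp\subseteq r'^\perp$. Thus $r'\perp z,\tilde z$, and $y'\in xy\setminus\{x,y\}\subseteq X$.

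Since $t_1\perp x$ and $t_1\sim y$, we have $t_1\sim y'$. Since $t_1\perp y_1$, it follows that $t_1\sim r'$. So Step 3 gives $y'\perp y_3$. Hence $y_3$ is perpendicular to $yy'$, which contains $x$. This contradicts (5). ∎

## 6. Proofs of the main results

### Theorem B(1)

Capital letters now denote classes. Lemma 8 gives:

**(N)** If $X\ne T$, there is $U\perp X$ with $U\not\perp T$.

We also have:

**(P)** If $X\perp Z$ are distinct and $Y\not\perp Z$, there is $R\perp Y$ with $\{Z,R\}^\perp=\{Z,X\}^\perp$.

If $Y\perp X$, take $R=X$. Otherwise representatives form a vee $(x,y,z)$. Lemma 9 extends it to a path $x\sim y\sim z\sim u$. The construction preceding (2) gives two triangles, with feet $z,\tilde z,x$ and $z,\tilde z,r$, where $r\perp y$. Applying Proposition 10 to both gives
$$\{Z,X\}^\perp=\{Z,\tilde Z\}^\perp=\{Z,R\}^\perp.$$
This proves (P).

Call $\{X,Z\}^{\perp\perp}$ a *singular line* when $X\perp Z$ are distinct. It lies in $\{X,Z\}^\perp$, so its members are pairwise perpendicular. We claim that every member $T\ne X$ satisfies
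$$\{X,T\}^\perp=\{X,Z\}^\perp.\tag{6}$$

The inclusion $\supseteq$ is clear. Suppose $W\perp X,T$ and $W\not\perp Z$. Choose $U$ as in (N). By (P) there is $W_1\perp U$ with $\{T,W_1\}^\perp=\{T,W\}^\perp$. Then $W_1\perp X,T$ and $W_1\not\perp Z$. By (P) again, there is $S\perp Z$ with $\{W_1,S\}^\perp=\{W_1,U\}^\perp$. This set contains $X$, so $S\in\{X,Z\}^\perp\subseteq T^\perp$. Hence $T\in\{W_1,S\}^\perp\subseteq U^\perp$, a contradiction.

Using (6) twice, any two distinct members of a singular line have the same common perpendicular set as the whole line. So singular lines form a partial linear space, and a class perpendicular to two members of a singular line is perpendicular to all of them. By (P), every class is perpendicular to at least one member. This is the one-or-all axiom.

The polar space is non-degenerate by (N). It has lines because $\Sigma_x\ne\emptyset$. Finally, representatives of distinct classes $X\perp Z$ have a common neighbour by Lemma 1(3), so (P) supplies a third point of their singular line. ∎

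### Theorem B(2)

Assume (b) and (d). We show that no proper module $M$ has two points. This argument does not use the assumption on the number of classes.

If $|M|\ge2$, then by (b) there are $a\sim a'$ in $M$. By co-connectedness, choose $b\notin M$ with $b\perp M$. The points $a,b$ have a common neighbour, so they lie in a transversal of a plane. This transversal contains a third point $c$, namely the third foot of a triangle.

By (b), there is $v\perp a$ with $v\sim b$. Then $v\notin M$, so $v\perp M$. By (d), $v\sim c$. Hence $c\notin M$, and so $c\perp M$. Now $a'\perp b,c$ but $a'\sim a$, contrary to (d).

Conversely, let $\equiv$ be equality. Then (N) is (b). Let $\pi$ be the plane of a vee $(x,y,z)$, and let $r\perp y$ lie on the singular line through $x,z$. Then $\pi\subseteq r^\perp\setminus\{r\}$. Call the singular lines through $r$, with $r$ removed, *fibres*.

Suppose $a,p$ lie in one fibre and $b\in r^\perp$ is a neighbour of $a$, hence of $p$. For $c\in ab\setminus\{b\}$, the move $[b;a\to c]$ fixes $r$, so it sends $p$ into the fibre of $c$. Thus $ab$ and $pb$ meet the same fibres. Applying this twice shows that the union of the fibres meeting $xy$ is a subspace. It contains $z$, and therefore $\pi$. So each transversal of $\pi$ lies in a fibre.

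A point perpendicular to two points of a transversal is consequently perpendicular to $r$. Its perpendicular set in $\pi$ is then a subspace and a union of transversals, so it is one transversal or $\pi$. For every other point, this subspace meets each transversal at most once, so it is empty, a point or a line. This is (d). ∎

### Theorem A

Suppose $M$ is a proper module containing distinct points $a,a'$. By connectedness, some $y\notin M$ is a neighbour of all of $M$. For every such $y$, the set $\{a,y\}^\perp$ misses $M$, so it is perpendicular to $M$. By (e), $M\subseteq ay$, and so $ay=aa'$. Hence $aa'$ is the only line through $a$.

Since $\Pi$ is connected and has another line, some $p\notin aa'$ has a neighbour $b\in aa'$. Then $a$ has at least two neighbours on $bp$, so it lies on a second line. This is a contradiction.

Thus all proper modules have at most one point. It follows that $\Pi$ is co-connected, since otherwise $P$ would be the disjoint union of two proper modules. So Theorem B applies, with $\equiv$ equality. For $x\sim y$, the hyperbolic line of the resulting polar space is
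$$\{x,y\}^{\perp\perp}=(xy)^{\perp\perp}=xy.\qquad∎$$

### Corollary C

Let $M$ be the smallest module containing the path. Modules of the graph induced on $M$ are modules of $P$. By minimality, $M$ is connected and co-connected, and no proper module of $M$ contains two points of the path.

For any path in $M$, the point supplied by (2) has both a neighbour and a perpendicular point in $M$, so it lies in $M$. The diameter argument in Lemma 9 therefore shows that any $a\sim b$ in $M$ have a common perpendicular point in $M$. Every point of $ab$ then has both a neighbour and a perpendicular point in $M$, so $ab\subseteq M$. Thus $M$ is a subspace, and it inherits (H). ∎

## 7. Sharpness

In a polar space, the line through $x\perp z$ lies in $\{x,z\}^{\perp\perp}$. So $\perp$ is not a polar collinearity relation if some vee $(x,y,z)$ has $\{x,z\}^{\perp\perp}=\{x,z\}$.

**Five cannot be replaced by four.** We use the generalized Fischer space mentioned in [C]; see also [CS]. Give $\mathbb F_4^n$, $n\geq5$, the hermitian form with orthonormal basis $e_1,\dots,e_n$. The points are the non-isotropic 1-spaces. Two distinct non-orthogonal points span a degenerate 2-space, whose four non-isotropic points form a line. Thus $\perp$ means equal or orthogonal.

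By Witt's theorem, every vee is isometric to $(e_1,e_1+e_2+e_3,e_2)$, and the space is connected. In the non-degenerate 3-space spanned by a vee, a point off a line is not orthogonal to that line's radical. It is therefore perpendicular to exactly one point of the line. So (c) holds.

Every line is isometric to $h=\{\langle e_1+\lambda v\rangle:\lambda\in\mathbb F_4\}$, where $v=e_2+e_3$. The set $h^\perp$ spans $\langle v,e_4,\dots,e_n\rangle$, and each of its points has a neighbour in it. So (e) holds.

However, every point in $\langle e_3,\dots,e_n\rangle$ has a neighbour there. Hence $\{e_1,e_2\}^{\perp\perp}=\{e_1,e_2\}$, and $\perp$ is not polar. By the first part of the proof of Theorem A, $\equiv$ is equality here. So the extra condition in (H4) cannot be omitted from Theorem B either.

**The quotient in Theorem B is necessary, even assuming (b).** Let $V$ be a non-degenerate symplectic space of dimension at least 4 over $\mathbb F_q$, with $q\ge5$. Take as points the pairs $(x,f)$, where $x$ is a 1-space and $f\in x^*$. Take as lines the fibres $\{x\}\times x^*$, and the sets $\{(x,f|_x):x\subset H\}$, where $H$ is a non-degenerate 2-space and $f\in H^*$.

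A vee determines a 3-space and a linear functional on it, so it lies in a dual affine plane. This space is connected and co-connected and satisfies (b), (c) and (H5). For distinct perpendicular points $a,b$, every other point of $\{a,b\}^\perp$ has a neighbour in that set, in its own fibre. So $\{a,b\}^{\perp\perp}=\{a,b\}$, and $\perp$ is not polar on $P$. These spaces violate (d), so they lie outside the results of [C]. Theorem B applies to them, and the quotient is the symplectic polar space.
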